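\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Minimal hypersurfaces and constant scalar curvature]{On the density of minimal hypersurfaces for generic metrics of constant scalar curvature}
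\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold of dimension $3\leq n\leq 7$. We prove that closed embedded minimal hypersurfaces are dense in $M$ for a Baire-generic metric among the nondegenerate metrics of constant scalar curvature. If $n=3$, their tangent planes are dense in the Grassmann bundle. The proof combines the Weyl law for the volume spectrum with high-frequency trace-free perturbations. These correct the scalar curvature at second order, and have almost no effect on the minimal hypersurfaces which avoid a given open set.
\end{abstract}

\tableofcontents

\section{Introduction}

Irie, Marques and Neves \cite{IMN} showed that a generic metric on a closed manifold $M^n$, $3\leq n\leq 7$, has closed embedded minimal hypersurfaces through every open set. Whether this holds for all metrics is a question raised in \cite{MNS}. Since genericity in \cite{IMN} is relative to the space of all metrics, that theorem gives no information about metrics which solve a curvature equation. Here we treat the metrics of constant scalar curvature. These are the canonical representatives of conformal classes, and also the time-symmetric vacuum initial data of general relativity, with a cosmological constant.

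Throughout, $M$ is closed and connected. A metric $g$ of constant scalar curvature $R_g$ is called \emph{regular} if $R_g/(n-1)$ is not a positive eigenvalue of $-\Delta_g$. This says that $g$ is a nondegenerate solution of the Yamabe equation, and it always holds when $R_g\leq0$. Let $\cY$ be the space of smooth regular metrics of constant scalar curvature and unit volume, with the $C^\infty$ topology. It is a nonempty Baire space. Our results are the following.

\begin{theorem}\label{thm1}
Let $3\leq n\leq 7$. For a Baire-generic $g\in\cY$, the union of the nondegenerate closed embedded minimal hypersurfaces of $(M,g)$ is dense in $M$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n=3$. For a Baire-generic $g\in\cY$, the tangent planes of the nondegenerate closed embedded minimal surfaces of $(M,g)$ are dense in the Grassmann bundle of $2$-planes of $M$.
\end{theorem}

\begin{corollary}\label{cor}
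Let $3\leq n\leq7$. For a Baire-generic smooth metric $g$ on $M$, every regular metric of constant scalar curvature conformal to $g$ satisfies the conclusion of Theorem \ref{thm1}, and that of Theorem \ref{thm2} if $n=3$.
\end{corollary}

\begin{remark}
The Yamabe metric of a conformal class with nonpositive Yamabe constant is unique up to scale and regular, so the corollary applies to it. For the genericity of regularity in the positive case, which we do not use, see \cite{KMS}.
\end{remark}

To our knowledge, these are the first density theorems for minimal hypersurfaces under a constraint on the scalar curvature. For unconstrained generic metrics, Marques, Neves and Song \cite{MNS} improved density to equidistribution, and Jiao and Zou \cite{JZ} recently proved the density of tangent planes when $n=3$. De Rosa and Halavati \cite{DH} obtained related results for anisotropic energies. For arbitrary metrics, Song \cite{Song} proved that there are infinitely many minimal hypersurfaces. We do not prove equidistribution in $\cY$, and we do not answer the question for all metrics.

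As in \cite{IMN}, which follows an idea of Irie \cite{Irie}, minimal hypersurfaces are produced by the Weyl law of Liokumovich, Marques and Neves \cite{LMN}. We also use the formula of \cite{MNS} for the derivative of the widths. From \cite{JZ} we take the idea that a missing tangent plane can be detected by a perturbation oscillating transversally to it, together with Osserman's theorem. However, the arguments of \cite{IMN} and \cite{JZ} rely on local conformal changes of the metric, both to create a minimal hypersurface and, in \cite{IMN}, to make it nondegenerate. No small change of this kind stays in $\cY$.

Let us explain what replaces them. Suppose that no minimal hypersurface enters a ball $B$, for any metric in $\cY$ near $g$. We would like to inflate $B$ by a tensor $k$ supported there. This increases the volume without changing the widths, against the Weyl law. But $k$ also changes the scalar curvature, and correcting this conformally modifies the metric on all of $M$. So we first add to $g$ a wave
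\[
\eps\, a\cos(\lambda s)\,e,\qquad \eps=\lambda^{-r},
\]
where $a$ is a cutoff in $B$, $s$ is a coordinate, and $e$ is trace-free and annihilates $\nabla s$. To leading order the wave lowers the mean value of the scalar curvature over a wavelength by $\frac14\eps^2\lambda^2a^2|ds|^2$. This is the backreaction of gravitational waves; see \cite{Burnett} and, for the constraint equations, \cite{Touati}. Once the wave is present, we can cancel the scalar curvature created by $k$, in the weak sense, by varying the amplitude $a$. A different way to vary the volume locally with fixed scalar curvature is given in \cite{CEM}.

The same wave resolves the two remaining difficulties. It excludes local static potentials, and this yields a bumpy metrics theorem inside $\cY$. In dimension three, it also increases at second order the area of minimal surfaces which cross its fronts, in a way that the Weyl law forbids. This gives Theorem \ref{thm2}.

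Section \ref{prelim} collects notation and known results. The waves are constructed in Section \ref{waves}. Section \ref{aux} deals with static potentials, bumpiness and the Weyl law. Theorem \ref{thm1} is proved in Section \ref{main}, and Section \ref{planes} contains the additional estimates which give Theorem \ref{thm2}.

\section{Preliminaries}\label{prelim}

\begin{notation}
We write $\cM$ for the space of smooth metrics on $M$, and $\pi:G(M)\to M$ for the bundle of tangent hyperplanes. A \emph{minimal hypersurface} is always closed, connected and embedded. It is \emph{nondegenerate} if it has no nonzero normal Jacobi field. It \emph{meets} $O\subseteq G(M)$ if one of its tangent hyperplanes lies in $O$, and \emph{misses} $O$ otherwise. A \emph{tensor} is a smooth symmetric $2$-tensor. If $\Sigma$ is minimal for a metric $g$ and $h$ is a tensor, we put
\[
\langle h\rangle_\Sigma=\frac1{|\Sigma|}\int_\Sigma \tr_\Sigma h\,dA,
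\]
with the trace and the area taken with respect to that metric.
\end{notation}

The linearization of the scalar curvature and its adjoint are
\[
L_gh=-\Delta\tr h+\dv\dv h-\langle h,\Ric\rangle,\qquad
L_g^*u=\nabla^2u-(\Delta u)g-u\Ric .
\]
With $P_g=(n-1)\Delta+R_g$ we have $L_g(fg)=-P_gf$ and $\tr L_g^*u=-P_gu$. For $g\in\cY$, the operator $P_g$ is invertible on functions of mean zero. Denoting the mean by a bar, we define
\begin{equation}\label{Pi}
\Pi_gh=h+fg,\qquad f=P_g^{-1}\big(L_gh-\overline{L_gh}\big)-\frac1n\int_M\tr_gh\,dv_g .
\end{equation}
This is the projection, along conformal directions, onto
\[
T_g\cY=\Big\{h: L_gh\text{ is constant and }\int_M\tr_g h\,dv_g=0\Big\}.
\]
The next lemma is standard; compare \cite{Koiso}.

\begin{lemma}\label{Ymap}
Each $g\in\cY$ has a $C^{2,1/2}$ neighborhood in $\cM$ on which there is a smooth map $Y(g')=e^{\varphi(g')}g'$ with values in $\cY$. Here $\varphi(g')$ is the unique small function for which this metric has constant scalar curvature and unit volume. Moreover,
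\begin{equation}\label{phi}
\|\varphi(g')\|_{C^{2,1/2}}\leq C\big(\|R_{g'}-R_g\|_{C^{0,1/2}}+|\Vol(g')-1|\big),
\end{equation}
and $DY_{g'}(h)=\Pi_{Y(g')}(e^{\varphi(g')}h)$.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to the map sending $(g',\varphi)$ to the pair formed by $R_{e^\varphi g'}$ modulo constants and $\Vol(e^\varphi g')$. Its $\varphi$-derivative at $(g,0)$ is invertible because $g$ is regular. Regularity is an open condition, and elliptic regularity gives smoothness in every $C^{k,1/2}$. The formula for $DY$ follows by differentiating the equations.
\end{proof}

Let $\omega_p(g)$ denote the $p$-width of $(M,g)$. We use only the following properties.

\begin{theorem}\label{facts}
Let $3\leq n\leq7$ and $q\geq4$.
\begin{enumerate}
\item \textup{(\cite{LMN}; \cite[Lemma 1]{MNS})} There is $c(n)>0$ such that $p^{-1/n}\omega_p(g)\to c(n)\Vol(g)^{(n-1)/n}$ as $p\to\infty$. Each $\omega_p$ is locally Lipschitz in the $C^0$ norm.
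\item \textup{(\cite[Lemma 2]{MNS})} A smooth embedded path of $C^q$ metrics, parametrized by $[0,1]$, has arbitrarily small perturbations $g_t$, in the $C^\infty$ topology of such paths, with the following property. For every $p$ and almost every $t$, there are $g_t$-minimal hypersurfaces $\Sigma_j$ of index at most $p$ and positive integers $m_j$ such that
\[
\omega_p(g_t)=\sum_jm_j|\Sigma_j|,\qquad
\frac{d}{dt}\omega_p(g_t)=\frac12\sum_jm_j|\Sigma_j|\,\langle\dot g_t\rangle_{\Sigma_j}.
\]
\item \textup{(\cite{Sharp}, in the form for varying metrics used in \cite{MNS})} Suppose that $g_i\to g$ in $C^q$ and that $\Sigma_i$ is $g_i$-minimal, with area and index at most $\Lambda$. Then a subsequence converges as varifolds to a positive multiple of a $g$-minimal hypersurface with area and index at most $\Lambda$.
\end{enumerate}
\end{theorem}

\section{High-frequency waves}\label{waves}

Fix $g\in\cY$ and a coordinate ball $B$ whose closure lies in its chart. Let $s=x_1$, choose a $g$-orthonormal coframe $\theta_1=ds/|ds|,\theta_2,\dots,\theta_n$ on $B$, and put
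\[
e=\theta_2^2-\theta_3^2 .
\]
Fix an integer $r\geq5$ and let $\eps=\lambda^{-r}$, where $\lambda\to\infty$. Constants may depend on all the fixed data, but not on $\lambda$.

Let $b\in C_c^\infty(B)$. Since $\tr_ge=0$ and $e(\nabla s,\cdot)=0$, the expansion of $e^{-i\lambda s}L_g(e^{i\lambda s}be)$ in powers of $\lambda$ has no $\lambda^2$ term. The $\lambda^2$ coefficient of $e^{-i\lambda s}L_g(e^{i\lambda s}fg)$ is $(n-1)|ds|^2f$. Hence we can choose successively complex functions $f_1,\dots,f_r$, supported in $\spt b$ and independent of $\lambda$, so that
\begin{equation}\label{W}
W_\lambda(b)=b\cos(\lambda s)\,e+\operatorname{Re}\Big(e^{i\lambda s}\sum_{j=1}^r\lambda^{-j}f_j\Big)g
\end{equation}
satisfies
\begin{equation}\label{LW}
\|L_gW_\lambda(b)\|_{C^m}=O(\eps\lambda^{m+1})\qquad\text{for every }m.
\end{equation}

\begin{definition}
Given $a\in C_c^\infty(B)$, the \emph{wave of amplitude $a$} on $g$ is the metric $g_\lambda=Y(g+\eps W_\lambda(a))\in\cY$. It is defined for large $\lambda$.
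\end{definition}

\begin{proposition}\label{wave}
The metrics $g_\lambda$ converge to $g$ in $C^{r-1}$. For every $m\geq0$ and $b\in C_c^\infty(B)$,
\begin{gather}
\|g_\lambda-g-\eps a\cos(\lambda s)e\|_{C^m}=O(\eps\lambda^{m-1}),\label{wa}\\
L_{g_\lambda}W_\lambda(b)=-\tfrac12\eps\lambda^2\,ab\,|ds|^2\,(1+7\cos2\lambda s)+O(\eps\lambda),\label{wb}\\
\int_M\tr_{g_\lambda}W_\lambda(b)\,dv_{g_\lambda}=-\eps\int_Mab\,dv_g+o(\eps).\label{wc}
\end{gather}
\end{proposition}

\begin{proof}
Let $g'=g+\eps W_\lambda(a)$. By \eqref{LW} and Taylor's formula, $\|R_{g'}-R_g\|_{C^m}=O(\eps^2\lambda^{m+2})$. The integral of $\tr_gW_\lambda(a)$ is $O(\lambda^{-j})$ for every $j$, so $\Vol(g')=1+O(\eps^2)$. By \eqref{phi}, $\varphi=\varphi(g')$ is $O(\eps^2\lambda^3)$ in $C^{2,1/2}$, and therefore $R_{g_\lambda}-R_g=O(\eps^2\lambda^3)$.

Now consider the Yamabe equation for $e^{(n-2)\varphi/4}$ on balls of radius $\lambda^{-1}$, rescaled to unit size. Its coefficients are bounded in every $C^m$, and the constant function $1$ solves it up to an error $O(\eps^2\lambda^3)$ in every $C^m$. Interior Schauder estimates give $\|\varphi\|_{C^m}=O(\eps^2\lambda^{m+3})$. As $r\geq5$, this proves \eqref{wa} and the convergence.

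By \eqref{LW}, it suffices to prove \eqref{wb} for $L_{g_\lambda}W_\lambda(b)-L_gW_\lambda(b)$. By \eqref{wa}, this difference equals, up to $O(\eps\lambda)$, the sum of the terms which are bilinear in $\eps a\cos(\lambda s)e$ and $b\cos(\lambda s)e$ and in which two derivatives fall on the cosines. These terms can be computed with frozen coefficients, that is, for the metric
\[
dx^2+(1+T(x))\,dy_2^2+(1-T(x))\,dy_3^2+dy_4^2+\dots+dy_n^2 .
\]
Its scalar curvature is $2TT''+\frac32T'^2$ up to cubic terms. The derivative of this expression in the direction $S$ is $2TS''+2ST''+3T'S'$. Taking $T=\eps a\cos\mu x$ and $S=b\cos\mu x$, with $\mu=\lambda|ds|$, we obtain
\[
\eps ab\mu^2(-4\cos^2\mu x+3\sin^2\mu x)=-\tfrac12\eps ab\mu^2(1+7\cos2\mu x).
\]

Finally, \eqref{wa} gives
\[
\tr_{g_\lambda}W_\lambda(b)=\tr_gW_\lambda(b)-2\eps ab\cos^2\lambda s+O(\eps/\lambda)
\]
and $dv_{g_\lambda}=(1+O(\eps/\lambda))\,dv_g$. This implies \eqref{wc}.
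\end{proof}

Every neighborhood of $g$ in $\cY$ contains $g_\lambda$ if we take first $r$ and then $\lambda$ large enough. We use this without further comment.

\section{Some auxiliary results}\label{aux}

A \emph{static potential} on an open set is a solution $u\not\equiv0$ of $L_g^*u=0$, or equivalently of
\[
\nabla^2u=u\Big(\Ric-\frac{R_g}{n-1}\,g\Big).
\]
Thus $(u,du)$ is a parallel section for a connection $D$ on $\mathbb R\oplus T^*M$ determined by $g$. We say that $g$ is \emph{nowhere static in $U$} if no open subset of $U$ carries a static potential. The following lemma is of the type proved in \cite{BCS}.

\begin{lemma}\label{static}
Let $\cV\subseteq\cY$ and $U\subseteq M$ be nonempty open sets. There are nonempty open sets $\cV'\subseteq\cV$ and $U'\subseteq U$ such that every metric in $\cV'$ is nowhere static in $U'$.
\end{lemma}

\begin{proof}
For a coordinate ball $B$, let $\mathcal S(B)$ be the set of $g\in\cY$ which have a static potential on $B$. Normalize potentials by $|(u,du)|=1$ at the center. Parallel transport along rays shows that if such metrics converge in $C^2$, then a subsequence of the potentials converges uniformly to a potential of the limit. In particular, $\mathcal S(B)$ is closed.

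Suppose that $g$ is an interior point of $\mathcal S(B)$. Take a wave with amplitude $a\not\equiv0$ such that $g_\lambda\in\mathcal S(B)$, with normalized potentials $u_\lambda\to u$. By \eqref{wb}, for every $b\in C_c^\infty(B)$,
\[
0=\frac1{\eps\lambda^2}\int_B u_\lambda\, L_{g_\lambda}W_\lambda(b)\,dv_{g_\lambda}\longrightarrow-\frac12\int_Bu\,ab\,|ds|^2dv_g .
\]
So $u$ vanishes on an open set. Then the parallel section $(u,du)$ vanishes identically, a contradiction. By Baire's theorem, some $g\in\cV$ is therefore nowhere static in $M$.

We finish with an argument of Nomizu \cite{Nomizu}. Let $N_k(x)$ be the common kernel at $x$ of the curvature of $D$ and its covariant derivatives of order at most $k$. Every parallel section takes values in $N_k$. The dimensions of these spaces are upper semicontinuous in $x$ and nonincreasing in $k$. Hence, for some $k$ and on some open subset of $U$, $N_k=N_{k+1}$ has constant dimension. There $N_k$ is a parallel subbundle on which $D$ is flat, so $N_k=0$ by the choice of $g$. The condition $N_k(x)=0$ is open in the pair $(x,g)$.
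\end{proof}

Next we adapt White's transversality argument \cite{White} to $\cY$. Let $g\in\cY$ and let $(h_j)_{j\geq1}$ be a $C^\infty$-dense sequence of tensors. Choose $\tau_j>0$ so small that $\sum\tau_j\|h_j\|_{C^j}<\infty$ and that
\begin{equation}\label{cube}
g_t=Y\Big(g+\sum_j\tau_jt_jh_j\Big)
\end{equation}
is defined whenever all $|t_j|\leq2$. We give $Q=[0,1]^{\mathbb N}$ the product topology and the product of Lebesgue measures.

\begin{proposition}\label{bumpy}
Suppose that $g_t$ is nowhere static in an open set $U$ for every $t\in Q$. Then, for almost every $t\in Q$, all the $g_t$-minimal hypersurfaces which intersect $U$ are nondegenerate.
\end{proposition}

\begin{proof}
Fix $t^0\in Q$ and a minimal hypersurface $\Sigma$ of $\hat g=g_{t^0}$ which intersects $U$. For a small $C^{2,1/2}$ normal field $v$ on $\Sigma$, let $\cH(t,v)$ be the Euler--Lagrange operator of the $g_t$-area of its graph. It takes values in $C^{0,1/2}$ normal fields, and $\partial_v\cH(t^0,0)$ is the Jacobi operator. We claim that the derivatives $\partial_{t_j}\cH(t^0,0)$ span its cokernel.

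Let $\zeta$ be a Jacobi field orthogonal to all of them. For a tensor $k$, let $\cE(k)=\int_\Sigma\langle\zeta,\dot H(k)\rangle$, where $\dot H(k)$ is the variation of the mean curvature vector of $\Sigma$ when $\hat g$ is varied by $k$. Then
\begin{equation}\label{Econf}
\cE(f\hat g)=-\frac{n-1}2\int_\Sigma\langle\zeta,\nabla f\rangle .
\end{equation}
By Lemma \ref{Ymap} and the density of $(h_j)$, we have $\cE(\Pi_{\hat g}k)=0$ for every $k$. So \eqref{Pi} and \eqref{Econf} give
\[
\cE(k)=\frac{n-1}2\int_\Sigma\big\langle\zeta,\nabla P_{\hat g}^{-1}(L_{\hat g}k-\overline{L_{\hat g}k})\big\rangle .
\]
By the $H^2$ estimate and the trace theorem, the right side is a bounded functional of $L_{\hat g}k\in L^2(M)$. Hence there is $u\in L^2(M)$ with $\cE(k)=\int_Mu\,L_{\hat g}k$ for all $k$.

Since $\cE$ is supported on $\Sigma$, we have $L^*_{\hat g}u=0$ on $U\setminus\Sigma$. Taking the trace shows that $u$ is smooth there. By hypothesis, $u=0$ on $U\setminus\Sigma$, and so almost everywhere in $U$. Thus $\cE(k)=0$ for every $k$ supported in $U$, and \eqref{Econf} gives $\zeta=0$ on $\Sigma\cap U$. Unique continuation implies $\zeta=0$, proving the claim.

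Consequently, for some $N$, the derivative of $\cH$ in $(t_1,\dots,t_N,v)$ is onto near $(t^0,0)$. For fixed $(t_j)_{j>N}$, the zero set of $\cH$ in this neighborhood is a smooth $N$-manifold. The degenerate hypersurfaces are the critical points of its projection to $(t_1,\dots,t_N)$. By elliptic estimates, the set of $t$ having a degenerate hypersurface in a smaller closed neighborhood is compact. By the theorems of Sard and Fubini, it is null. The space of pairs $(t^0,\Sigma)$ is second countable, so countably many such neighborhoods suffice.
\end{proof}

The Weyl law enters only through the next statement. The path in it need not be generic, which matters because it will have to lie in $\cY$.

\begin{proposition}\label{weyl}
Let $3\leq n\leq7$, let $(g_t)_{t\in[0,1]}$ be a smooth embedded path of unit volume metrics in $\cM$, and let $\eta>0$. For all $t$ in a set of positive measure, there is a $g_t$-minimal hypersurface $\Sigma$ with $\langle\dot g_t\rangle_\Sigma\geq-\eta$.
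\end{proposition}

\begin{proof}
By Theorem \ref{facts}(1), we can fix $p$ with $\log\omega_p(g_1)-\log\omega_p(g_0)>-\eta/4$. Let $g^i_t\to g_t$ be perturbed paths as in Theorem \ref{facts}(2). The functions $\ell_i(t)=\log\omega_p(g_t^i)$ have a common Lipschitz constant $K$, and $\int_0^1\ell_i'>-\eta/4$ for large $i$.

Let $E_i$ be the set of $t$ at which the formulas of Theorem \ref{facts}(2) hold and $\ell_i'(t)>-\eta/2$. Then
\[
-\frac\eta4<K|E_i|-\frac\eta2(1-|E_i|),
\]
so $|E_i|\geq\eta/(4K+2\eta)$. The set of $t$ lying in infinitely many $E_i$ satisfies the same bound. For such a $t$ and infinitely many $i$, there is a $g^i_t$-minimal hypersurface $\Sigma^i$ with index at most $p$, area at most $\omega_p(g^i_t)$, and $\langle\dot g_t^i\rangle_{\Sigma^i}>-\eta$. Theorem \ref{facts}(3) gives a limit $\Sigma$, and the inequality passes to the limit under varifold convergence.
\end{proof}

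\section{Proof of the Main Theorem}\label{main}

Let $3\leq n\leq7$ and let $O\subseteq G(M)$ be open. We isolate the two properties needed to produce a minimal hypersurface meeting $O$.

\begin{definition}
A tensor $k$ is a \emph{test tensor for $O$ at $g\in\cY$} if there are $\delta>0$ and a neighborhood $\cN$ of $g$ in $\cM$ such that
\begin{equation}\label{test}
\langle k\rangle_\Sigma\leq\frac{n-1}n\int_M\tr_gk\,dv_g-\delta
\end{equation}
whenever $\Sigma$ is minimal for a metric in $\cN$ and misses $O$.
\end{definition}

\begin{definition}
The set $O$ \emph{screens} a coordinate ball $B$ if the following holds for every wave $g_\lambda$ built in $B$ as in Section \ref{waves}, and every $b\in C_c^\infty(B)$. There is $C$ such that, for large $\lambda$, we have $|\langle W_\lambda(b)\rangle_\Sigma|\leq C\eps$ whenever $\Sigma$ misses $O$ and is minimal for a metric in some neighborhood $\cN_\lambda$ of $g_\lambda$.
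\end{definition}

\begin{proposition}\label{key}
Let $\cV\subseteq\cY$ be open, and suppose that all its metrics are nowhere static in an open set containing $\pi(O)$. Suppose that $O$ screens $B$, and that there is a test tensor for $O$ at some $g\in\cV$ with compact support in $B$. Then some metric in $\cV$ has a nondegenerate minimal hypersurface meeting $O$.
\end{proposition}

\begin{proof}
Let $k$, $\delta$ and $\cN$ be as in \eqref{test}, and put $\kappa=\int_M\tr_gk\,dv_g$. We first replace $k$ by a test tensor which is tangent to $\cY$.

Take a wave $g_\lambda\in\cV\cap\cN$ whose amplitude $a$ equals $1$ on $\spt k$. Define
\[
b=\frac{2L_gk}{|ds|^2},\qquad V_\lambda=\frac{W_\lambda(b)}{\eps\lambda^2},\qquad h=\Pi_{g_\lambda}(k+V_\lambda)\in T_{g_\lambda}\cY .
\]
By \eqref{wb},
\[
L_{g_\lambda}(k+V_\lambda)=-7(L_gk)\cos2\lambda s+o(1).
\]
This is uniformly bounded and tends weakly to zero. The images of its mean zero part under $P_{g_\lambda}^{-1}$ are bounded in $W^{2,q}$ for all $q<\infty$. Any uniform limit of them has mean zero and lies in the kernel of $P_g$, so they tend uniformly to zero. By \eqref{wc}, the integral of the trace of $V_\lambda$ is $O(\lambda^{-2})$. Hence \eqref{Pi} gives
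\[
h=k+V_\lambda-\frac\kappa n\,g+o(1)\qquad\text{in }C^0 .
\]
Suppose that $\Sigma$ misses $O$ and is minimal for a metric close enough to $g_\lambda$. Screening gives $\langle V_\lambda\rangle_\Sigma=O(\lambda^{-2})$, and \eqref{test} then gives $\langle h\rangle_\Sigma\leq-\delta+o(1)$. We fix a large $\lambda$ and a neighborhood $\cN'$ of $g_\lambda$ such that
\begin{equation}\label{gap}
\langle h\rangle_\Sigma\leq-\delta/2
\end{equation}
for all $\Sigma$ which miss $O$ and are minimal for a metric in $\cN'$. We may assume $h\neq0$, changing it slightly in $T_{g_\lambda}\cY$ if necessary.

Now form the family \eqref{cube} based at $g_\lambda$, with $h_1=h$. Since $\Pi_{g_\lambda}h=h$, we can choose the $\tau_j$ so small that, for all $t\in Q$:
\begin{itemize}
\item $g_t\in\cV\cap\cN'$;
\item the path obtained by varying $t_1$ is embedded;
\item the trace of $\tau_1^{-1}\partial_{t_1}g_t-h$ on any hyperplane has absolute value at most $\delta/8$.
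\end{itemize}
Let $A$ be the set of $t\in Q$ for which some $g_t$-minimal hypersurface satisfies $\langle h\rangle_\Sigma\geq-\delta/4$. By Theorem \ref{facts}(3), $A$ is a countable union of closed sets. By Proposition \ref{weyl} with $\eta=\tau_1\delta/8$, it intersects every segment in the $t_1$ direction across $Q$ in positive measure. So $A$ has positive measure.

Choose $t\in A$ outside the null set of Proposition \ref{bumpy}. The corresponding hypersurface violates \eqref{gap}, so it meets $O$. It is therefore nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For an open set $O\subseteq G(M)$, let $\cY(O)$ be the set of $g\in\cY$ which have a nondegenerate minimal hypersurface meeting $O$. It is open by the implicit function theorem. We show that $\cY(\pi^{-1}U)$ is dense for every nonempty open $U\subseteq M$.

Let $\cV\subseteq\cY$ be nonempty and open. Take $\cV'$ and $U'$ from Lemma \ref{static}, a coordinate ball $B\subseteq U'$, and $O=\pi^{-1}B$. Hypersurfaces missing $O$ are disjoint from $B$, so $O$ screens $B$. For the same reason, if $g\in\cV'$ and $0\leq\chi\in C_c^\infty(B)$ is not identically zero, then $\chi g$ is a test tensor, with $\delta=(n-1)\int_M\chi\,dv_g$. Proposition \ref{key} gives a metric in $\cV'\cap\cY(\pi^{-1}U)$. Intersecting the sets $\cY(\pi^{-1}U)$ over a countable basis of $M$ finishes the proof.
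\end{proof}

\section{Density of tangent planes in 3-manifolds}\label{planes}

Let $n=3$. Take concentric coordinate balls $B\Subset\tilde B$, with the closure of $\tilde B$ in the chart, and $\vartheta>0$. Let $O$ be the set of planes over $\tilde B$ making a Euclidean angle less than $\vartheta$ with $\ker dx_1$. Surfaces which miss $O$ may now enter $B$, so we have to compute how a wave acts on them.

Fix a wave $g_\lambda$ of amplitude $a$ on $g\in\cY$, built in $B$. For a plane with $g$-unit conormal $\nu_1\theta_1+\nu_2\theta_2+\nu_3\theta_3$, different from $\ker dx_1$, put
\begin{equation}\label{Theta}
\rho=\nu_2^2+\nu_3^2,\qquad
\Theta=\rho-1-\frac{(\nu_2^2-\nu_3^2)^2}{4\rho}\ \geq\ \frac34\rho-1 .
\end{equation}
On planes over $B$ which are not in $O$, the function $\rho$ has a positive lower bound.

\begin{proposition}\label{response}
Let $N>r$ be a multiple of $4$ and let $b\in C_c^\infty(B)$. Suppose that $g'\in\cM$ satisfies $\|g'-g_\lambda\|_{C^N}\leq\eps^2$, and that $\Sigma$ is $g'$-minimal and misses $O$. Then, uniformly in $g'$ and $\Sigma$,
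\[
\langle W_\lambda(b)\rangle_\Sigma=\frac{\eps}{|\Sigma|}\int_\Sigma ab\,\Theta\,dA+o(\eps).
\]
In particular, $O$ screens $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to graphs.} The metrics $g'$ are bounded in $C^4$. We claim that the second fundamental form of $\Sigma$ is uniformly bounded near $\overline B$. Otherwise, rescale at a maximum point of its norm times the distance to $\partial\tilde B$, as in \cite[Section 3]{JZ}. A subsequence converges to a complete nonflat minimal surface in $\mathbb R^3$ whose tangent planes avoid an open set. This contradicts Osserman's theorem \cite{Osserman} that the Gauss image of such a surface is dense.

Choose a partition of unity near $\spt b$ with sufficiently small supports, and let $\chi$ be one of its members. By the curvature bound, $\Sigma\cap\spt\chi$ splits into at most $C|\Sigma|$ pieces. Each piece is the intersection with $\spt\chi$ of a graph over a disc of fixed radius, with bounded $C^2$ norm, and it lies over the concentric disc of half the radius. Since $\Sigma$ misses $O$, we can take the graph to be $x_3=w(y)$ with $y=(x_1,x_2)$, after interchanging $x_2$ and $x_3$ if necessary. It suffices to obtain an error $o(\eps)$ on each graph.

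\emph{Step 2: derivative estimates.} Put $\gamma(y)=g'(y,w(y))$. The area element is $F(\gamma,Dw)\,dy$, where
\[
F(\gamma,p)=\sqrt{\det\gamma}\;\,|dx_3-p_1dx_1-p_2dx_2|_\gamma ,
\]
and $w$ solves the uniformly elliptic equation
\begin{equation}\label{mse}
\partial_1F_{p_1}+\partial_2F_{p_2}=F_\gamma\cdot(\partial_3g')(y,w).
\end{equation}
Let $K_m=1+\eps\lambda^{m+1/2}$. Then $K_iK_j\leq CK_{i+j-1}$ for $i,j\geq1$. By \eqref{wa} and interpolation, $\|g'\|_{C^{m,1/2}}\leq CK_m$ for $m<N$. Differentiating \eqref{mse} and applying interior Schauder estimates inductively, we get
\[
\|Dw\|_{C^{m,1/2}}+\|\gamma\|_{C^{m,1/2}}\leq CK_m\qquad(m<N)
\]
on a slightly smaller disc. In particular, $Dw$ and $\gamma$ are bounded in $C^1$.

By \eqref{wa}, a derivative of $g'$ of order $j\leq N$ which involves $\partial_3$ is $O(1+\eps\lambda^{j-1})$. The chain rule therefore gives
\begin{equation}\label{gammaN}
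\partial_1^N\gamma=\eps\lambda^Na\cos(\lambda y_1)\,e+O(K_{N-1}).
\end{equation}
Note that $K_{N-1}=o(\eps\lambda^N)$, because $N>r$.

\emph{Step 3: oscillatory integrals.} Let $\Phi(y,w,\gamma,p)$ be a fixed smooth function containing the factor $\chi(y,w)$. We claim that, along the graph,
\begin{equation}\label{osc}
\int e^{i\lambda y_1}\Phi\,dy=\frac\eps2\int a\Big(\Phi_\gamma\cdot e-\Phi_{p_1}\frac{F_{p_1\gamma}\cdot e}{F_{p_1p_1}}\Big)dy+o(\eps).
\end{equation}
Write $\equiv$ for equality modulo terms which are either $O(K_{N-1})$ or of the form $X\,\partial_2Z$, with $X$ bounded in $C^1$ and $Z=O(K_{N-1})$. Since $e^{i\lambda y_1}$ does not depend on $y_2$, such a term contributes $O(K_{N-1})$ when it is integrated against $e^{i\lambda y_1}$ times a compactly supported function bounded in $C^1$.

By Step 2, we have $\partial_2\partial_1^Nw\equiv0$, and hence
\[
\partial_1^N\Phi\equiv\Phi_\gamma\cdot\partial_1^N\gamma+\Phi_{p_1}\partial_1^{N+1}w .
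\]
Apply $\partial_1^{N-1}$ to \eqref{mse}. Both $\partial_1^{N-1}F_{p_2}$ and the derivative of the right side are $O(K_{N-1})$, so
\[
F_{p_1p_1}\partial_1^{N+1}w+F_{p_1\gamma}\cdot\partial_1^N\gamma\equiv0 .
\]
Now integrate by parts $N$ times to write the left side of \eqref{osc} as $\lambda^{-N}\int e^{i\lambda y_1}\partial_1^N\Phi\,dy$. Substitute the last two relations and \eqref{gammaN}. We have $e^{i\lambda y_1}\cos\lambda y_1=\frac12(1+e^{2i\lambda y_1})$, and one more integration by parts shows that the oscillating half contributes $O(\eps/\lambda)$. This proves \eqref{osc}.

\emph{Step 4: the main term.} For any tensor $h$, we have $\tr_\Sigma h\,dA=2F_\gamma\cdot h\,dy$. By \eqref{osc}, the terms of \eqref{W} containing the $f_j$ contribute $O(\eps/\lambda)$. For the first term of \eqref{W}, take $\Phi=2\chi b\,F_\gamma\cdot e$ and the real part of \eqref{osc}. This gives
\[
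\eps\int\chi ab\Big(F_{\gamma\gamma}(e,e)-\frac{(F_{p_1\gamma}\cdot e)^2}{F_{p_1p_1}}\Big)dy+o(\eps),
\]
and we may evaluate the bracket at $\gamma=g$. Varying $p_1$ adds a multiple of $\theta_1$ to the conormal, and the bracket does not change if $p_1$ is rescaled. So the bracket divided by $F$ is the value at $t=z=0$ of $\mathsf F_{tt}-\mathsf F_{tz}^2/\mathsf F_{zz}$, where
\[
\mathsf F(t,z)=\sqrt{1-t^2}\,\Big((\nu_1+z)^2+\frac{\nu_2^2}{1+t}+\frac{\nu_3^2}{1-t}\Big)^{1/2}.
\]
With $d=\nu_2^2-\nu_3^2$, we find
\[
\mathsf F_{tt}=\rho-1-\frac{d^2}4,\qquad \mathsf F_{tz}=\frac{\nu_1d}2,\qquad \mathsf F_{zz}=\rho .
\]
Since $\nu_1^2=1-\rho$, this value is $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to show that $\cY(O_0)$ is dense for every nonempty open $O_0\subseteq G(M)$. Given a nonempty open $\cV\subseteq\cY$, apply Lemma \ref{static} with $U=\pi(O_0)$ to get $\cV'$ and $U'$. Choose a plane in $O_0$ over a point of $U'$, and coordinates centered there in which this plane is $\ker dx_1$. For small $\tilde B\subseteq U'$ and small $\vartheta$, the set $O$ defined above lies in $O_0$. It screens $B$ by Proposition \ref{response}.

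Take $g\in\cV'$ and a wave $g_\lambda\in\cV'$ with amplitude $a\not\equiv0$. Define
\[
k=-\eps^{-1}W_\lambda(a)+a^2\Big(\frac34\theta_1^2-\frac12g\Big).
\]
The $g$-trace of $\theta_1^2$ on a plane is $\rho$. So Proposition \ref{response} and \eqref{Theta} give
\[
\langle k\rangle_\Sigma=\frac1{|\Sigma|}\int_\Sigma a^2\Big(-\Theta+\frac34\rho-1\Big)dA+o(1)\leq o(1)
\]
for every $\Sigma$ which misses $O$ and is minimal for a metric within $\eps^2$ of $g_\lambda$ in $C^N$. On the other hand, by \eqref{wc},
\[
\frac23\int_M\tr_{g_\lambda}k\,dv_{g_\lambda}=\frac23\Big(1+\frac34-\frac32\Big)\int_Ma^2dv_g+o(1)=\frac16\int_Ma^2dv_g+o(1).
\]
Thus, for a fixed large $\lambda$, $k$ is a test tensor for $O$ at $g_\lambda$, and it has compact support in $B$. Proposition \ref{key}, applied at $g_\lambda$, gives a metric in $\cV'\cap\cY(O_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{Ymap}, the map $(\hat g,\psi)\mapsto e^\psi\hat g$ is a local homeomorphism from $\cY\times C^\infty(M)$ to $\cM$. Let $Z\subseteq\cY$ be the meager set of metrics excluded in Theorem \ref{thm1}, together with those excluded in Theorem \ref{thm2} if $n=3$. The set $Z\times C^\infty(M)$ is meager in a second countable space, so its image is meager in $\cM$. Every metric outside this image has the stated property, since the conclusions are invariant under scaling.
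\end{proof}

\end{document}
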